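# Stability and Switching of Semiconductor-Resonator Solitons with Slow Carriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the field–carrier model of a driven semiconductor microresonator has exponentially stable bright solitons in two transverse dimensions. The proof holds at large detuning and keeps the carrier dynamics. It covers any saturation level at weak diffusion and any diffusion length at weak saturation. We find in closed form the carrier decay rate at which stability is lost. We also prove that incoherent pulses write and erase the solitons, and locate the switching threshold. No Vakhitov–Kolokolov condition enters, so slow carriers stabilize even the cubic ground states in two and three dimensions.

## I. Introduction

Spatial solitons in driven semiconductor microresonators were predicted in [1–3]. Taranenko and Weiss [4] reported experiments and simulations on their existence, stability and switching, with and without optical pumping. Independently addressable solitons were shown in [5], and incoherent writing and erasure in a pumped amplifier in [6]. For a review see [7].

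The stability of these solitons has been studied by computing eigenvalues numerically [8], and so has that of two-dimensional Kerr cavity solitons [9]. The closest proofs known to us are those of Bengel [10] and of Bengel and de Rijk [11]. They treat phase-locked solitons [12] in one dimension, in a medium that responds instantaneously.

A semiconductor resonator differs in both respects. It is two-dimensional, so self-focusing can cause collapse, and its carriers are much slower than its field. A delayed response can make even a single-mode cavity pulsate [13,14]. We know of no proof that the field–carrier model has a stable soliton.

Here we give such a proof, together with a sharp stability threshold (Theorem 2) and a switching criterion (Theorem 3). The carriers form a waveguide whose fundamental mode locks to the driving frequency, as in nonlinear resonance [15] and thermal self-locking [16]. The eigenvalue of the guide is thus held fixed, rather than the power in it. We show that this constraint removes the unstable direction whether or not the Vakhitov–Kolokolov condition [17] holds.

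## II. Model and limiting profile

We use the model of [4]:

$$
\begin{aligned}
E_t&=E_{\rm in}-\sqrt T\,\{1+C\,{\rm Im}\,\alpha\,(1-N)+i(\theta-C\,{\rm Re}\,\alpha\,N-\Delta)\}E,\\
N_t&=P-\gamma[N-|E|^2(1-N)-d\Delta N].
\end{aligned}\tag{1}
$$

Here $x\in\mathbb R^\nu$. The device has $\nu=2$, and all proofs also hold for $\nu=3$. With $p=P/\gamma$, put

$$a=C(1-p)\,{\rm Im}\,\alpha,\quad b=C(1-p)\,{\rm Re}\,\alpha,\quad \kappa=1+a,\quad \delta=\theta-Cp\,{\rm Re}\,\alpha .$$

We assume $\kappa>0$ (no lasing) and $0<\delta<b$ (self-focusing). In [4], self-focusing occurs above the bandgap without pumping, and below the bandgap with pumping above transparency.

Set $\sigma=\delta/b$, $E=\sqrt\sigma\,u$ and $1-N=(1-p)(1-\sigma m)$. Measuring length in units of $\delta^{-1/2}$ and time in units of $(\kappa\sqrt T)^{-1}$ gives

$$
\begin{aligned}
u_t&=-\tfrac i\varepsilon(-\Delta+1-m)u-(1-\eta m)u+f,\\
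m_t&=\varepsilon\Gamma\,[D\Delta m-m+(1-\sigma m)|u|^2],
\end{aligned}\tag{2}
$$

where

$$\varepsilon=\frac\kappa\delta,\quad \Gamma=\frac{\gamma\delta}{\kappa^2\sqrt T},\quad D=d\delta,\quad \eta=\frac{a\sigma}{\kappa},\quad f=\frac{E_{\rm in}}{\kappa\sqrt{\sigma T}}.$$

We fix $D\ge0$, $0\le\sigma<1$, $\eta\le\sigma$ and $f>0$, and take $\varepsilon$ small. The value $\sigma=0$ is the Kerr limit.

We write $\|\cdot\|$ for the $H^2$ norm, and $\|\cdot\|_0$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product. The space $H^2$ is an algebra embedded in $L^\infty$. Constants $c>0$, and those implied by $\lesssim$ and $O$, do not depend on $\varepsilon$.

The limiting profile is a radial $H^2$ solution, with $Q>0$, of

$$-\Delta Q+Q=MQ,\qquad -D\Delta M+M=SQ^2,\qquad S=1-\sigma M.\tag{3}$$

By elliptic regularity $Q$ and $M$ lie in every $H^s$, and $Q$ decays exponentially. Let

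$$H=-\Delta+1-M,\qquad A=1-D\Delta+\sigma Q^2 .$$

Since $AM=Q^2$ and $AS=1$, the maximum principle gives $M>0$ and $1-\eta M\ge S\ge c$. Zero is the simple lowest eigenvalue of $H$. We write $H^{-1}$ for the inverse on $Q^\perp$, extended by zero on $Q$. Define

$$\mathcal Lw=-Aw+2SQH^{-1}(Qw),\qquad X=\{w\in L^2:\langle Q^2,w\rangle=0\},$$

and let $\Pi$ project onto $X$ along $SQ^2$. Carrier perturbations in $X$ leave the eigenvalue of the guide unchanged to first order. Differentiating (3) gives

$$H\partial_iQ=Q\,\partial_iM,\qquad A\partial_iM=2SQ\,\partial_iQ,\tag{4}$$

so $\partial_iM\in X$ and $\mathcal L\partial_iM=0$.

**Lemma 1.** *There is a relatively open subset $\mathcal A$ of the strip $D\ge0$, $0\le\sigma<1$, containing all points with $D\sigma=0$, on which (3) has a solution such that*

$$\mathfrak b(w):=-\langle\mathcal Lw,w/S\rangle\ge c\|w\|_0^2$$

*for all real $w\in X\cap H^2$ with $\langle w,\partial_iM/S\rangle=0$, $i=1,\dots,\nu$.*

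*Proof. Step 1: the ground state.* If $D\sigma=0$, the operator $\mathcal B=S^{-1}A$ is symmetric and positive. We need the known fact that $L_+=H-2Q\mathcal B^{-1}Q$ has one negative eigenvalue and kernel ${\rm span}\{\partial_iQ\}$.

For $\sigma=0$, $D>0$ we use Chen and Wang [18, Theorem 1.1 and Proposition 2.2]. They prove that the system

$$-\Delta U_1+U_1=U_1U_2,\qquad -\Delta U_2+D^{-1}U_2=U_1^2/2$$

has a positive radial solution for every $D>0$ in dimensions up to five. Its linearization has Morse index one and only translations in its kernel, and the same holds for the Schur complement. With $U_1=\sqrt{2/D}\,Q$ and $U_2=M$, that complement is $L_+$.

For $D=0$ the equation is $-\Delta Q+Q=Q^3/(1+\sigma Q^2)$. By [19,20] it has a positive, radial, decreasing solution that minimizes $\int|\nabla Q|^2$ under one integral constraint. So $L_+\ge0$ on a hyperplane, and $L_+Q=-2S^2Q^3$ shows that the index is one. Since $Q'<0$ is a zero mode of the first angular sector, the nonradial kernel is ${\rm span}\{\partial_iQ\}$.

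For the radial kernel we follow [21]. A radial zero mode would be the second radial eigenfunction and would change sign exactly once. It would be orthogonal to $L_+Q$ and to $L_+(x\cdot\nabla Q)=2(M-1)Q$. But

$$\frac{M-1}{S^2Q^2}=\sigma(1-\sigma)Q^2+1-2\sigma-Q^{-2}$$

is strictly monotone in $|x|$. Some combination of these two functions therefore has the sign of the zero mode everywhere, a contradiction.

*Step 2: coercivity for $D\sigma=0$.* Consider

$$
\begin{aligned}
\mathfrak q(\psi,w)&=2\langle H\psi,\psi\rangle-4\langle Q\psi,w\rangle+\langle\mathcal Bw,w\rangle\\
&=2\langle L_+\psi,\psi\rangle+\|\mathcal B^{1/2}(w-2\mathcal B^{-1}Q\psi)\|_0^2 .
\end{aligned}
$$

By Step 1, $\mathfrak q$ is positive definite on a subspace of codimension $\nu+1$. Let $w\ne0$ lie in the form domain of $\mathcal B$ and satisfy the constraints. The $\nu+2$ vectors

$$(Q,0),\qquad(\partial_iQ,\partial_iM),\qquad(H^{-1}Qw,w)$$

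are independent. They are mutually $\mathfrak q$-orthogonal, by (4), $HQ=0$ and $w\in X$. The form vanishes on the first $\nu+1$ of them and equals $\mathfrak b(w)$ on the last. If $\mathfrak b(w)\le0$, then $\mathfrak q\le0$ on a space of dimension $\nu+2$, which is impossible.

Thus $\mathfrak b(w)>0$. Since $QH^{-1}Q$ is compact, this improves to $\mathfrak b(w)\ge c\langle\mathcal Bw,w\rangle$.

*Step 3: nearby parameters.* Let $(D,\sigma)\to(D_0,\sigma_0)$ with $D_0\sigma_0=0$. For real $U$ bounded in $H^2$, the operator $A_U^{-1}=(1-D\Delta+\sigma U^2)^{-1}$ is a contraction on $L^2$. It is uniformly bounded on $H^2$, as one sees by applying $\Delta$ and absorbing the commutator by interpolation. By the resolvent identity it is norm continuous in $(U,D,\sigma)$ from $H^2$ to $L^2$, including at $D=0$.

Hence the map $U\mapsto-\Delta U+U-UA_U^{-1}U^2$, from radial $H^2$ to radial $L^2$, is jointly continuous together with its $U$-derivative. At the base point this derivative is the invertible operator $L_+$. The implicit function theorem gives solutions with $Q\to Q_0$ in $H^2$ and, by interpolation, $M\to M_0$ in $H^1\cap L^\infty$. The only eigenvalue of $H$ near zero is its lowest one, so $Q>0$.

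Integration by parts gives

$$\mathfrak b(w)=D\!\int\!\frac{|\nabla w|^2}S+\int\!\Big[\frac{1+\sigma Q^2}S-\frac D2\Delta\frac1S\Big]w^2-2\langle Qw,H^{-1}Qw\rangle .$$

Now $D\Delta S=(1+\sigma Q^2)S-1\to0$ uniformly, and $D\|\nabla S\|_\infty^2\lesssim\|S\|_\infty\|D\Delta S\|_\infty\to0$. Therefore

$$\mathfrak b(w)\ge\mathfrak b_0(w)-o(1)\big(\|w\|_0^2+D_0\|\nabla w\|_0^2\big).$$

The constraint vectors $Q^2$ and $\partial_iM/S$ converge in $L^2$, so the coercivity of Step 2 persists. ∎

From now on $(D,\sigma)\in\mathcal A$. The loss, nonlinear overlap and drive of the mode are

$$k=\frac{\int(1-\eta M)Q^2}{\int Q^2},\qquad j=\frac{\int SQ^4}{\int Q^2},\qquad F=f\,\frac{\int Q}{\int Q^2}.\tag{5}$$

We assume $F>k$.

## III. Analytical technique

We separate three parts of the motion: the carrier profile, the nonresonant field and the resonant mode.

**Lemma 2.** *For $w\in X\cap H^2$ there is $\xi\in\mathbb R^\nu$, with $|\xi|\lesssim\|w\|_0$, such that*

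$$\|e^{\tau\Pi\mathcal L}w-\xi\cdot\nabla M\|\lesssim e^{-c\tau}\|w\|.$$

*The same holds in $L^2$. For radial $w$, $\xi=0$.*

*Proof.* The operator $\Pi\mathcal L+A$ is bounded from $L^2$ to $H^2$, so the semigroup exists in both spaces. Write the solution as $\xi(\tau)\cdot\nabla M+w_\perp$, where $w_\perp$ obeys the constraints of Lemma 1. Because $\langle SQ^2,w_\perp/S\rangle=0$,

$$\partial_\tau\langle w_\perp,w_\perp/S\rangle=-2\mathfrak b(w_\perp),\qquad |\xi'|\lesssim\|w_\perp\|_0 .$$

This proves the $L^2$ estimate. The $H^2$ estimate follows from Duhamel's formula with $e^{-\tau A}$, which decays exponentially on $H^2$. ∎

By the implicit function theorem, (2) has a homogeneous solution $u_\infty=-i\varepsilon f+O(\varepsilon^2)$, $m_\infty=O(\varepsilon^2)$, smooth in $\varepsilon$. Writing $u=u_\infty+v$ and $m=m_\infty+n$ gives

$$v_t=-\tfrac i\varepsilon K_nv+f_\varepsilon n,\qquad n_t=\varepsilon\Gamma G,\tag{6}$$

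where

$$
\begin{aligned}
K_n&=-\Delta+1-m-i\varepsilon(1-\eta m),\\
f_\varepsilon&=(i/\varepsilon+\eta)u_\infty=f+O(\varepsilon),\\
G&=D\Delta n-n+(1-\sigma m)|u|^2-(1-\sigma m_\infty)|u_\infty|^2 .
\end{aligned}
$$

This semilinear system is locally well posed in $H^2\times H^2$. Solutions are $C^1$ in $L^2$ and persist while they remain bounded.

**Lemma 3.** *Suppose $1-\eta m\ge\ell>0$, $\|n\|=O(1)$ and $\|n_t\|_0=O(\varepsilon)$. For small $\varepsilon$, solutions of $r_t=-\frac i\varepsilon K_nr+g$ satisfy*

$$\|r(t)\|\lesssim e^{-\ell t/2}\|r(0)\|+\int_0^te^{-\ell(t-t')/2}\|g(t')\|\,dt' .$$

*The constant depends only on the bound for $\|n\|$.*

*Proof.* We have ${\rm Re}\langle-\frac i\varepsilon K_nr,r\rangle\le-\ell\|r\|_0^2$. The function $K_nr$ solves the same equation with source $K_ng+(\partial_tK_n)r$, whose $L^2$ norm is $O(\|g\|+\varepsilon\|r\|)$. Apply Gronwall's inequality to $\|r\|_0+\|K_nr\|_0$, which is uniformly equivalent to $\|r\|$. ∎

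For $(n,\varepsilon)$ near $(M,0)$ in $L^2\times\mathbb R$, the operator $K_n$ has one simple eigenvalue near zero. Write it as $\lambda-i\varepsilon\hat k$, and normalize its eigenfunction $\phi\approx Q$ by $\int\phi^2=\int Q^2$. Then $\hat k=\int(1-\eta m)|\phi|^2/\int|\phi|^2$. Put

$$\hat F=f_\varepsilon\frac{\int n\phi}{\int Q^2},\qquad R=-iK_n^{-1}(f_\varepsilon n-\hat F\phi).$$

The inverse is taken on the complementary spectral subspace $\{g:\int g\phi=0\}$.

All these quantities are smooth in $(n,\varepsilon)$, with $\phi,R\in H^2$. At $(M,0)$ we have $\lambda=0$, $\hat k=k$ and $\hat F=F$, the last because $\int MQ=\int Q$. At the same point,

$$\partial_n\lambda\,w=-\frac{\langle Q^2,w\rangle}{\int Q^2},\qquad\partial_n\phi\,w=H^{-1}(Qw).\tag{7}$$

Set $q=\lambda/\varepsilon$. Define $z$ by the first equation below, with any initial value, and define $r$ by $v=z\phi+\varepsilon R+r$. Then (6) gives exactly

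$$
\begin{aligned}
z_t&=-(\hat k+iq)z+\hat F,\qquad q_t=\Gamma\,\partial_n\lambda\,G,\\
r_t&=-\tfrac i\varepsilon K_nr-(z\,\partial_n\phi+\varepsilon\,\partial_nR)\,n_t .
\end{aligned}\tag{8}
$$

At $n=M$, $r=0$, $\varepsilon=0$ we have $G=(|z|^2-1)SQ^2$, and the first line becomes

$$z_t=-(k+iq)z+F,\qquad q_t=\Gamma j(1-|z|^2).\tag{9}$$

This is a limiting form of the single-mode equations of [13,14]. Its equilibria are

$$q_\pm=\pm\sqrt{F^2-k^2},\qquad z_\pm=\frac F{k+iq_\pm},\qquad |z_\pm|=1 .$$

The Jacobian $J_\pm$ has characteristic polynomial

$$\chi_\pm(s)=s^3+2ks^2+F^2s-2\Gamma jq_\pm .$$

The polynomial $\chi_+$ always has a positive root. By the Routh–Hurwitz criterion, $J_-$ is stable exactly when

$$\Gamma<\Gamma_c:=\frac{kF^2}{j\sqrt{F^2-k^2}}.\tag{10}$$

At $\Gamma=\Gamma_c$ we have $\chi_-=(s+2k)(s^2+F^2)$. For larger $\Gamma$ a nonreal pair of roots has positive real part.

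**Lemma 4.** *Fix $\Gamma_1<\Gamma_c$. Uniformly for $0<\Gamma\le\Gamma_1$, solutions $y\in\mathbb C\times\mathbb R$ of $y_t=J_-y+(g_1,\Gamma g_2)$ satisfy*

$$|y(t)|\lesssim e^{-c\Gamma t}|y(0)|+\sup_{[0,t]}(|g_1|+|g_2|).$$

*Proof.* Only the limit $\Gamma\to0$ needs attention. Two eigenvalues tend to $-k\pm iq_-$, and the third is $2\Gamma jq_-/F^2+O(\Gamma^2)$. The spectral projection of the third annihilates $(g_1,0)$ at $\Gamma=0$. The slow component therefore has forcing $O(\Gamma)(|g_1|+|g_2|)$ and decay rate at least $c\Gamma$. ∎

## IV. Results and discussion

### A. Stationary bright solitons

We first construct the counterparts of the two phase-locked Kerr solitons of [10,12].

**Theorem 1.** *For small $\varepsilon$, (6) has radial stationary solutions $(v_\pm,n_\pm)=(z_\pm Q,M)+O(\varepsilon)$ in $H^2$. They are bounded in $H^4$ and do not depend on $\Gamma$.*

*Proof.* Put $r=0$ and $z=\hat F/(\hat k+iq)$. We solve $\lambda-\varepsilon q=0$ and $G=0$ for $q$ and radial $n$. We regard $G$ as $L^2$-valued if $D>0$ and as $H^2$-valued if $D=0$. By (7), the derivative at $(q_\pm,M)$ and $\varepsilon=0$ is

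$$(\tilde q,w)\mapsto\Big(\partial_n\lambda\,w,\ \ \mathcal Lw+\big[l(w)-2q_\pm\tilde q/F^2\big]SQ^2\Big),$$

where $l$ is a bounded functional.

This map is invertible. The first component determines $w-\Pi w$. Applying $\Pi$ to the second determines $\Pi w$, since Lemma 2 makes $\Pi\mathcal L$ invertible on radial functions in $X$. The remaining component determines $\tilde q$. The implicit function theorem now gives the solutions.

The $H^4$ bound follows from the stationary equations. When $D=0$ one uses $m=|u|^2/(1+\sigma|u|^2)$. ∎

### B. Stability and pulsing threshold

**Theorem 2.** *(a) For every $\Gamma_1<\Gamma_c$ there are $\varepsilon_0,\rho_0,c>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$ and $0<\Gamma\le\Gamma_1$. If*

$$Y_0:=\|v(0)-v_-\|+\|n(0)-n_-\|+\varepsilon^{-1}|\lambda(n(0))-\lambda(n_-)|\le\rho_0,$$

*then the solution is global, and for some $\xi=O(Y_0)$,*

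$$\|v(t)-v_-(\cdot+\xi)\|+\|n(t)-n_-(\cdot+\xi)\|\lesssim Y_0\,e^{-c\varepsilon\Gamma t}.$$

*(b) For fixed $\Gamma>\Gamma_c$ and small $\varepsilon$, the linearization at $(v_-,n_-)$ has a nonreal pair of unstable eigenvalues. For any fixed $\Gamma>0$ and small $\varepsilon$, $(v_+,n_+)$ is linearly unstable.*

The perturbation need not be symmetric. In the time units of (1) the decay rate is $c\gamma$, a fixed fraction of the recombination rate.

*Proof of (a).* Let $(z_*,q_*,r=0,n_*)$ be the equilibrium with $n_*=n_-(\cdot+\xi)$. By translation invariance, $z_*$ and $q_*$ do not depend on $\xi$. Put

$$y=(z-z_*,\,q-q_*),\qquad w=n-n_*,\qquad Y=|y|+\|r\|+\|w\|.$$

Taking $z(0)=z_*$ and $\xi=0$ gives $Y(0)\lesssim Y_0$. Also $v$ lies within $O(Y)$ of its equilibrium value. It therefore suffices to prove exponential convergence whenever $Y(0)$ is below a constant independent of $\varepsilon$.

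*Bounds on one time interval.* Suppose $Y\le\rho$ and $|\xi|\le\rho$, and let $h=\varepsilon+\rho$. The identity $\varepsilon(q-q_*)=\lambda(n)-\lambda(n_*)$ and (7) give

$$\|w-\Pi w\|\lesssim hY.\tag{11}$$

The function $G-D\Delta n$ is smooth in $(z,r,n,\varepsilon)$ with values in $H^2$, and $G$ vanishes at the equilibrium. Hence

$$G=\mathcal Lw+2\,{\rm Re}[\bar z_-(z-z_*)]\,SQ^2+O(\|r\|+hY),\tag{12}$$

with the remainder measured in $H^2$. In particular $\|G\|_0\lesssim Y$.

Fix $\tau\ge1$. Let $t\le t_1=\tau/(\varepsilon\Gamma)$ and $\Sigma=\sup_{[0,t]}Y$. Lemma 3 and (8) give

$$\|r(t)\|\lesssim e^{-ct}Y(0)+h\Sigma.\tag{13}$$

The projection $\Pi$ removes the second term of (12), so the mode amplitude does not drive $\Pi w$ at leading order. Using (11),

$$(\Pi w)_t=\varepsilon\Gamma\,[\Pi\mathcal L\,\Pi w+O(\|r\|+hY)].$$

Lemma 2, (11) and (13) then give

$$\|w(t)-e^{\varepsilon\Gamma t\,\Pi\mathcal L}\,\Pi w(0)\|\lesssim h\tau\Sigma.\tag{14}$$

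By (8) and (12), $y$ satisfies the equation of Lemma 4 with

$$|g_1|+|g_2|\lesssim\|w\|+\|r\|+hY.\tag{15}$$

Estimates (13)–(15) imply $\Sigma\lesssim Y(0)+h\tau\Sigma$. If $h\tau$ is small, then $\Sigma\lesssim Y(0)$, with a constant independent of $\tau$. By continuity, the assumption $Y\le\rho$ holds on all of $[0,t_1]$ when $Y(0)/\rho$ is small enough.

*Contraction.* Let $Y_1$ be the initial distance to the unshifted equilibrium. Choose $\xi=O(Y_1)$ by applying Lemma 2 to $\Pi(n(0)-n_-)$. Theorem 1 and interpolation give $n_--M=O(\sqrt\varepsilon)$ in $H^3$, so

$$n_-(\cdot+\xi)-n_-=\xi\cdot\nabla M+O(\sqrt h\,Y_1).$$

Now measure $w$ and $Y$ from this translate. By Lemma 2, (13) and (14),

$$\|w\|+\|r\|\lesssim(e^{-c\tau}+\tau\sqrt h)\,Y_1\qquad\text{on }[t_1/2,t_1].$$

Lemma 4, started at $t_1/2$, gives the same bound for $|y(t_1)|$. Choose $\tau$ large and then $h$ small, so that $Y(t_1)\le Y_1/2$.

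Translate the solution and repeat. The distances and the successive shifts decrease geometrically, which proves (a).

*Proof of (b).* Linearize the equations for $z,r,n$ at either soliton, treating real and imaginary parts as separate unknowns. Seek a solution $e^{st}(\tilde z,\tilde r,\varepsilon\tilde w)$, with $s$ in a small disc in ${\rm Re}\,s>0$ about an unstable root of $\chi_\pm$. The equations are

$$
\begin{aligned}
(s+k+iq_\pm)\tilde z&=iz_\pm\langle Q^2,\tilde w\rangle/{\textstyle\int}Q^2+O(\varepsilon|\tilde z|+\varepsilon\|\tilde w\|),\\
(s+\tfrac i\varepsilon K_{n_\pm})\tilde r&=O(\varepsilon\|\tilde w\|),\\
(s-\varepsilon\Gamma D\Delta)\tilde w&=2\Gamma\,{\rm Re}(\bar z_\pm\tilde z)SQ^2+O(\|\tilde r\|+\varepsilon|\tilde z|+\varepsilon\|\tilde w\|).
\end{aligned}
$$

The last two operators on the left have uniformly bounded inverses on $H^2$, by Lemma 3 and by Fourier transformation. A Neumann series gives, analytically in $s$,

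$$\tilde r=O(\varepsilon|\tilde z|),\qquad \tilde w=\frac{2\Gamma}s\,{\rm Re}(\bar z_\pm\tilde z)SQ^2+O(\varepsilon|\tilde z|).$$

The determinant of the remaining $2\times2$ system tends uniformly to $\chi_\pm(s)/s$. By Hurwitz's theorem it vanishes in the disc. The associated field perturbation is $\tilde zQ+O(\varepsilon|\tilde z|)\ne0$, so this zero is an eigenvalue of the linearization of (6). ∎

The minimum of $\Gamma_c$ over $F$ is $2k^2/j$. For $D=\sigma=\eta=0$, the Pohozaev identities give $j=2$ in two dimensions and $j=4$ in three. Thus, for each $F>1$ and small $\varepsilon$, the driven Townes soliton is stable if $\Gamma<1$, and the driven three-dimensional cubic soliton is stable if $\Gamma<1/2$. In the conservative equation both profiles are unstable to collapse [22].

### C. Switching on and off

The outcome of a large disturbance depends on the guide that the carriers form. Define

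$$\Lambda=\inf{\rm spec}\,(-\Delta+1-n(0)),\qquad \Gamma_w=\frac{k^3\min(k,|q_-|)}{4jF^2}<\Gamma_c .$$

**Theorem 3.** *(a) Let $0<\Gamma<\Gamma_w$. There is $\rho_1>0$ such that, for all $B>0$, $0<\lambda_*\le1$ and sufficiently small $\varepsilon$, every solution with*

$$\|v(0)\|\le B,\qquad\|n(0)-M\|\le\rho_1,\qquad\Lambda\le-\lambda_*$$

*converges to a translate of $(v_-,n_-)$.*

*(b) For all $\Gamma,B>0$, $0<\lambda_*\le1$ and sufficiently small $\varepsilon$, every solution with*

$$\|v(0)\|+\|n(0)\|\le B,\qquad1-\eta n(0)\ge\lambda_*,\qquad\Lambda\ge\lambda_*$$

*converges exponentially to the homogeneous state.*

*Proof of (a).* We work while $\|n-M\|\le\rho$, choosing first $\rho$, then $\rho_1$, then $\varepsilon$. Take $z(0)=0$, so that $|z|\le F/k+O(\rho)$.

Lemma 3 and a continuity argument give $\|v\|\lesssim B+1$ and $\|n_t\|_0=O_B(\varepsilon)$. Lemma 3 then gives $\|r\|=O_B(e^{-ct}+\varepsilon)$. After the time $t_0=\varepsilon^{-1/2}$ we therefore have $\|r\|\le\rho$, and $v$ is bounded independently of $B$. Duhamel's formula for $n-M$ yields

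$$\|n(t)-M\|\le\rho_1+O_B(\sqrt\varepsilon)+O(\varepsilon t).\tag{16}$$

Moreover $\varepsilon q(t_0)=\Lambda+O_B(\sqrt\varepsilon)$. Hence $q(t_0)<q_-$ and $|q(t_0)|\lesssim\rho_1/\varepsilon$. For $t\ge t_0$, equations (9) hold with errors $O(\rho)$, uniformly in $q$.

Put $\beta=\Gamma j$, $\mu=2F/k$ and

$$Z=\frac F{k+iq},\qquad\omega=z-Z,\qquad W=1-|Z|^2 .$$

Since $|z|+|Z|\le\mu+O(\rho)$ and $|dZ/dq|\le F/k^2$,

$$|q_t-\beta W|\le\beta\mu|\omega|+O(\rho),\qquad|\omega|_t\le-k|\omega|+\frac F{k^2}|q_t|+O(\rho).$$

For $q<q_+$, the sign of $W$ is opposite to that of $q-q_-$. In this region the function

$$V=|q-q_-|+2\beta\mu|\omega|/k$$

therefore satisfies, almost everywhere,

$$V_t\le-\beta(1-\vartheta)(|W|+\mu|\omega|)+O(\rho),\qquad\vartheta=4\beta F^2/k^4 .$$

The condition $\Gamma<\Gamma_w$ says that $\vartheta<1$ and $2\vartheta k<q_+-q_-$. Fix $q_1$ strictly between $q_-+2\vartheta k$ and $q_+$. Fix $V_0>0$ so small that, for small $\rho$, the condition $V\le V_0$ places $Y$ in the attracting neighbourhood found in the proof of Theorem 2.

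On the set $q\le q_1$, $V\ge V_0$, the quantity $|W|+\mu|\omega|$ has a positive lower bound. So $V_t\le-c$ there when $\rho$ is small. If $q$ crosses $q_-$, then at that moment

$$V\le2\vartheta k+O(\rho)<q_1-q_- .$$

Hence $q$ cannot reach $q_1$ before $V$ reaches $V_0$. The latter happens within a time $O(\rho_1/\varepsilon)$ after $t_0$. If $\rho_1$ is small enough, (16) keeps $\|n-M\|<\rho$ until then, and convergence follows.

*Proof of (b).* The function $n^0=e^{\varepsilon\Gamma t(D\Delta-1)}n(0)$ is an average of zero and of translates of $n(0)$. Hence $-\Delta+1-n^0\ge\lambda_*$ and $1-\eta n^0\ge\lambda_*$. While $\|n-n^0\|$ is small, Lemma 3 applies and $K_n^{-1}:L^2\to H^2$ is uniformly bounded.

Now define $r$ by $v=-i\varepsilon f_\varepsilon K_n^{-1}n+r$. While the solution is bounded,

$$r_t=-\tfrac i\varepsilon K_nr+O\big(\varepsilon^2(\|n\|+\|r\|)\big),\qquad G=(D\Delta-1)n+O(\|r\|+\varepsilon\|n\|).$$

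Let $\Sigma=\sup_{t'\le t}e^{\varepsilon\Gamma t'/2}(\|n\|+\|r\|)$. Lemma 3 and Duhamel's formula give

$$\|r\|\lesssim Be^{-ct}+\varepsilon^2\Sigma\,e^{-\varepsilon\Gamma t/2},\qquad\|n-n^0\|\lesssim\varepsilon(B+\Sigma)\,e^{-\varepsilon\Gamma t/2}.$$

Every constant that depends on the assumed bound for $r$ is multiplied by $\varepsilon$. For small $\varepsilon$, continuity therefore keeps $\Sigma$ bounded and $\|n-n^0\|$ small for all time. ∎

To apply the theorem, idealize an incoherent address pulse as an impulse added to $|u|^2$ in the carrier equation. A pulse of scaled fluence $\Phi(x)$, applied to the homogeneous state, leaves

$$v(0)=0,\qquad n(0)=(1-e^{-\sigma\Phi})/\sigma+O(\varepsilon^2).$$

Let $\Phi_*=-\sigma^{-1}\log S$, with the obvious limits at $\sigma=0$, and take $\Phi=(1+\zeta)\Phi_*$ with $\zeta$ fixed. For small $\varepsilon$ the sign of $\Lambda$ is that of $-\zeta$. When $\Gamma<\Gamma_w$, a pulse with small $\zeta>0$ writes a soliton, and a pulse with $-1<\zeta<0$ does not. Thus $\Phi_*$ is the exact limiting threshold for this pulse shape.

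### D. Optical pumping

Pumping makes incoherent erasure possible without heating. Above transparency ($p>1$), an impulsive local pump pulse raises $N$ and so lowers $m$. It replaces $n_-$ by $n_--\psi$ with $\psi\ge0$. For fixed nonzero $\psi$, small in $H^2$, the lowest eigenvalue of $H+\psi$ is positive. By Theorem 3(b) the soliton is erased when $\varepsilon$ is small.

Below transparency the same pulse raises $m$, and for $\Gamma<\Gamma_w$ the soliton recovers by Theorem 3(a). This is consistent with [4], where incoherent erasure in an unpumped sample was attributed to heating.

Pumping also affects the stability margin. Let $I=E_{\rm in}^2$, and let $\kappa_s=1+a\int SQ^2/\int Q^2$ be the net loss of the mode. The conditions $F>k$ and (10) become

$$I>I_0=\sigma T\kappa_s^2\left(\frac{\int Q^2}{\int Q}\right)^2,\qquad\gamma\delta<\frac{\sqrt T\,\kappa_s^2}{j}\,\frac{I/I_0}{\sqrt{I/I_0-1}}.$$

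At fixed profile and fixed $I/I_0$, gain lowers the holding intensity and the pulsing threshold by the same factor $\kappa_s^2$. The power reduction reported in [4] thus requires, in this regime, sufficiently slow carriers.

## V. Conclusion

We have proved that model (1) has nonlinearly stable two-dimensional bright solitons, that (10) is their sharp stability threshold as $\varepsilon\to0$, and that incoherent pulses write and erase them.

The results are asymptotic, and neither $\varepsilon_0$ nor the width of $\mathcal A$ is explicit. They concern a mainly dispersive, self-focusing medium, since $|{\rm Im}\,\alpha/{\rm Re}\,\alpha|=\varepsilon|\eta|$. The extension to arbitrary diffusion length uses the preprint [18], while the weak-diffusion case does not. Dark solitons, thermal effects, and strong diffusion combined with strong saturation are not covered. For the last of these, only Lemma 1 would have to be extended.
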